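\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbb I}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Quasi-Bayesian Estimation and Inference without Control Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper shows that the multinomial probit model with endogenous regressors can be estimated at the root-$n$ rate without estimating its first stage. We construct bounded moment functions whose mean is exactly zero for every first-stage regression. They exist under an explicit covariance inequality, which holds when endogeneity is moderate or has the sign of the structural coefficient. In the latter case the distribution of the idiosyncratic shocks may also be left unknown. Finitely many of these moments identify the parameters for every measurable relevant first stage. The resulting quasi-posterior gives credible intervals with correct asymptotic coverage, with no smoothness condition, first-stage rate or bootstrap. For binary probit we determine, apart from two boundary points, when this robustness is possible. Let $c$ be the fraction of a utility shock that the endogenous regressor offsets. The root-$n$ rate is attainable if $c\notin[2-\sqrt2,2+\sqrt2]$, and every estimator is polynomially slower if $c\in(2-\sqrt2,2+\sqrt2)$.

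\medskip
\noindent Key words: Bernstein--von Mises theorem, control function, endogenous regressors, minimax rate, multinomial probit.
\end{abstract}

\maketitle

\section{Introduction}

Two-stage least squares remains consistent when its first stage is misspecified. The standard estimators for discrete choice with endogenous regressors do not. They insert a first-stage residual, the control function, into a nonlinear likelihood, so the first stage has to be learned accurately (Rivers and Vuong, 1988; Blundell and Powell, 2004; Petrin and Train, 2010). Lewbel, Dong and Yang (2012) discuss this weakness in detail.

To fix ideas, consider the Petrin--Train model. An individual chooses among alternatives $0,\dots,J$. The utility differences $U\in\R^J$ and the endogenous regressors $X\in\R^J$ satisfy
\begin{equation}\label{PT}
U=W\delta+\beta X+\lambda v+\tilde\epsilon,\qquad X=\zeta(Z)+v,\qquad v\sim\N(0,\Sigma_v).
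\end{equation}
Here $Z\in\R^d$ collects the exogenous variables, $W$ is the matrix of included ones, and $Z,v,\tilde\epsilon$ are independent. In the probit version $\tilde\epsilon\sim\N(0,\Sigma)$. Liu and Yu (2024) study the quasi-posterior obtained by plugging in a nonparametric estimate of $\zeta$. They assume that $\zeta$ has more than $d/2$ derivatives and is estimated at rate $o(n^{-1/4})$ with negligible bias. They show that the credible sets have the wrong coverage even then, and they restore validity by bootstrapping both stages.

Two questions follow. Is an accurate first stage needed at all? If it is needed only sometimes, where is the boundary?

Our main result is that the first stage can be dropped entirely when
\begin{equation}\label{key}
\Var(U\mid Z)\succ \Var(\beta X\mid Z),\qquad\text{that is,}\qquad \Sigma+\lambda(\lambda+2\beta)\Sigma_v\succ0.
\end{equation}
The idea is to add artificial normal noise to $X$. The dependence between the noisy regressor and the utility can then be reproduced exactly from the artificial noise, which the econometrician observes. This gives moment conditions that do not involve $\zeta$ (Theorem \ref{thm:moments}). When $\beta\lambda>0$, a variant also eliminates the distribution of $\tilde\epsilon$. A distribution-free multinomial choice model with a nonparametric first stage then reduces to finite-dimensional GMM. If $\beta+\lambda\ne0$, finitely many of these moments identify the parameters globally for every measurable $\zeta$ that satisfies a linear relevance condition (Theorem \ref{thm:PT}). The associated quasi-posterior is asymptotically normal with the correct dispersion (Theorem \ref{thm:BvM}).

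For binary probit we answer the second question. Normalize the variance of the structural error $\varepsilon=\lambda v+\tilde\epsilon$ to one and put $c=-\beta\operatorname{Cov}(v,\varepsilon)$. Condition \eqref{key} reads $c<1/2$. Theorem \ref{thm:phase} shows that root-$n$ estimation over an $L_2$ neighborhood of first stages is possible for $c<2-\sqrt2$. It is impossible for $2-\sqrt2<c<2+\sqrt2$, and it is possible again for $c>2+\sqrt2$.

\subsection{Related Literature}

Recent work weakens the demands on the first stage by orthogonalization. Escanciano and P\'erez-Izquierdo (2023) and Yang and Kimoto (2026) debias estimators with machine-learned control functions. Moments that are orthogonal to order $k$ tolerate a first-stage rate $o(n^{-1/(2k+2)})$; see Mackey, Syrgkanis and Zadik (2018) and Bonhomme, Jochmans and Weidner (2026), and also Escanciano and Terschuur (2026). All of these methods need the first stage to converge at a polynomial rate. So does the distribution-free estimator of Rothe (2009). Our classes of first stages admit no uniformly consistent estimator of $\zeta$. Among approaches that leave the first stage unspecified, Lewbel (2000) needs a special regressor with large support, and Chesher, Rosen and Smolinski (2013) obtain identified sets. We keep the normal source of endogeneity in \eqref{PT} and obtain point identification.

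The closest predecessors of our moments concern binary probit. Grogger (1990) proposed to instrument the ordinary probit residual, and Dagenais (1999) showed that this is inconsistent; see also Wilde (2008). Iwata (2001) repairs linear IV under joint normality of the latent outcome and the instruments. The case $\beta+\lambda=0$ is the normal measurement error model. For that model, Stefanski and Carroll (1987) and Stefanski (1989) developed unbiased estimating equations, Buzas and Stefanski (1996) used instruments, and Cook and Stefanski (1994) introduced the idea of adding noise to a regressor. In the terminology of Bonhomme (2012), we solve a functional differencing problem with one observation per unit.

Several tools are borrowed. The GMM quasi-posterior and the argument for Theorem \ref{thm:BvM} are those of Chernozhukov and Hong (2003), and the simulator is that of McFadden (1989). Randomly chosen analytic test functions go back to Bierens (1990) and Sontag (2002); recent treatments are Alberti et al.\ (2026) and Wieck-Sosa and Shalizi (2026). Our lower bound treats a rough nuisance function as a random effect, as in Robins and Ritov (1997), and uses duality in the spirit of Polyanskiy and Wu (2019). Its analytic step adapts the Phragm\'en--Lindel\"of argument behind the uncertainty principle of Hardy (1933).

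\subsection{Organization}

Section \ref{sec:main} derives the moment conditions and studies the quasi-posterior. Section \ref{sec:PT} proves identification in the Petrin--Train model. Section \ref{sec:binary} gives the boundary for binary probit, and Section \ref{sec:conclusion} concludes. Appendix A proves the main results and Appendix B proves two technical lemmas.

\subsection{Notations}

We write $\mathbb P_n$ for the empirical measure and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\phi_s$ is the $\N(0,s^2)$ density. We put $x_\pm=\max(\pm x,0)$. The constant $C$ may change from line to line. The choice map $\chi:\R^J\to\{0,1\}^J$ has coordinates $\chi_j(u)=\1\{u_j>0,\ u_j>u_k\ \forall k\ne j\}$. The vector of probit choice probabilities is $F(u;\Psi)=\E\chi(u+\Psi^{1/2}e)$, where $e\sim\N(0,I_J)$.

\section{Main Theoretical Results}\label{sec:main}

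\subsection{Assumptions and Discussions}

We observe $n$ i.i.d.\ copies of $(Y,X,Z)$. Each entry of the $J$-row matrix $W$ is a constant or a coordinate of $Z$.

\begin{assumption}[Latent Structure]\label{A:latent}
We have $Y=\chi(U)$ with
\[
U=W\delta+\beta X+\xi+\epsilon,\qquad X=T+\Gamma\Omega^{-1}\xi,\qquad \xi\sim\N(0,\Omega),\quad\Omega\succ0,
\]
where $\xi$, $\epsilon$ and $(T,Z)$ are independent. The law of $(T,Z)$ is unrestricted.
\end{assumption}

For $q\ge0$ define
\[
\Sigma_q=\Omega+\beta(\Gamma+\Gamma^\top)-q\Gamma^\top\Gamma .
\]

\begin{assumption}[Models]\label{A:models}
One of the following holds.

\emph{Model P (probit).} We have $\epsilon=0$, and $q>0$ is a fixed number. The parameter $\theta=(\delta,\beta,\Gamma,\Omega)$ lies in $\Theta^\circ=\{\Omega_{11}=1,\ \Omega\succ0,\ \Sigma_q\succ0\}$.

\emph{Model D (distribution-free).} The law of $\epsilon$ is unrestricted, $\beta\neq0$, and $H=\Gamma/\beta$ is symmetric and positive definite. The parameter $\theta=(\gamma,H,\varpi)$ lies in $\Theta^\circ=\{H\succ0\}$. Here $\gamma=\delta/\beta$ and $\varpi=\E F(\epsilon;\Omega+\beta^2H)\in\R^J$.
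\end{assumption}

In both models we regard $\Theta^\circ$ as an open subset of $\R^p$.

\begin{assumption}[Prior]\label{A:prior}
The parameter lies in a compact set $\Theta\subset\Theta^\circ$. The prior has a continuous positive density $\pi$ on $\Theta$.
\end{assumption}

Assumption \ref{A:latent} says that endogeneity comes from a normal shock that enters $X$ linearly. The remaining part $T$ may be heteroskedastic or non-normal, and it may depend on omitted instruments. In such cases $X-\E[X\mid Z]$ is in general not a valid control function. In Model P, the parameter determines the counterfactual choice probabilities $F(w\delta+\beta x;\Omega)$. In Model D, it contains the coefficient ratios $\gamma$, which give willingness to pay when $X$ is price.

\subsection{Exact Moment Conditions}

Below, $\eta$ and $e\sim\N(0,I_J)$ are artificial variables, independent of each other and of everything else.

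\begin{theorem}[Elimination of the First Stage]\label{thm:moments}
Let Assumption \ref{A:latent} hold.

(i) Suppose $q>0$ and $\Sigma_q\succ0$. Let $\eta\sim\N(0,I_J/q)$ and
\[
U^*=W\delta+\beta X+q\Gamma^\top\eta+\Sigma_q^{1/2}e .
\]
Given $(T,Z)$, the pairs $(X+\eta,U)$ and $(X+\eta,U^*+\epsilon)$ have the same law. Consequently, in Model P, for every $b\in\R^J$,
\begin{equation}\label{momP}
\E\Big[e^{-q|X-b|^2/2}\Big\{Y-\chi\big(W\delta+\beta X+q\Gamma^\top(b-X)+\Sigma_q^{1/2}e\big)\Big\}\,\Big|\,Z\Big]=0 .
\end{equation}

(ii) In Model D, let $\eta\sim\N(0,H)$ and $\tilde X=X+W\gamma+\eta$. Then $U-\beta\tilde X$ is independent of $(\tilde X,Z)$. Consequently
\begin{equation}\label{momD}
\E\Big[e^{-(X+W\gamma)^\top H^{-1}(X+W\gamma)/2}\,\{Y-\varpi\}\,\Big|\,Z\Big]=0 .
\end{equation}
\end{theorem}

Part (ii) says that noise of the right variance makes the index exactly exogenous. The weight in \eqref{momD} looks like a smoothing kernel, but its bandwidth $H$ is a parameter of the model and there is no smoothing bias.

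\begin{remark}
The distributional statements do not involve $\chi$. They apply equally to censored, ordered and ranked outcomes.
\end{remark}

\begin{remark}
Let $J=1$ and $1+2\beta\Gamma>0$. Sending $q\to0$ in \eqref{momP} gives
\[
\E\Big[Y-\Phi\Big(\frac{W\delta+\beta X}{\sqrt{1+2\beta\Gamma}}\Big)\,\Big|\,Z\Big]=0 .
\]
So the moment condition of Grogger (1990), although false at $(\delta,\beta)$, holds exactly at a positive multiple of it.
\end{remark}

\subsection{Large Sample Behavior of the Quasi-Posterior}

For a center $\omega=(b,z)\in\R^{J+d}$, let $g(\theta;\omega)$ be $e^{-|Z-z|^2/2}$ times the random vector inside the expectation in \eqref{momP} or \eqref{momD}. In Model D the component $b$ is unused. Fix centers $\omega_1,\dots,\omega_K$ and stack the vectors $g(\theta;\omega_k)$ into $g_\theta\in\R^{KJ}$. In Model P we use one independent draw of $e$ for each observation and center, held fixed as $\theta$ varies. Put
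\[
L_n(\theta)=-\frac n2(\mathbb P_ng_\theta)^\top\big(\mathbb P_ng_\theta g_\theta^\top+n^{-1}I\big)^{-1}\mathbb P_ng_\theta,
\qquad \Pi_n(d\theta)\propto e^{L_n(\theta)}\pi(\theta)\,d\theta .
\]
Evaluating $L_n$ requires neither a nonparametric estimate nor a multivariate normal integral.

For a law $P$ in the model with parameter $\theta_P\in\Theta$, Theorem \ref{thm:moments} gives $Pg_{\theta_P}=0$. Let $S_P=Pg_{\theta_P}g_{\theta_P}^\top$, and let $G_P$ be the Jacobian of $\theta\mapsto Pg_\theta$ at $\theta_P$. For $\kappa>0$, let $\mathcal P_\kappa$ be the set of laws in the model such that $\Theta$ contains the $\kappa$-ball around $\theta_P$ and
\begin{equation}\label{Pkappa}
S_P\succeq\kappa I,\qquad |Pg_\theta|\ge\kappa|\theta-\theta_P|\quad\text{for all }\theta\in\Theta .
\end{equation}
This is a strong-instrument condition, and Section \ref{sec:PT} derives it from primitives. It involves no smoothness or moment of the first stage. Put $V_P=(G_P^\top S_P^{-1}G_P)^{-1}$. Let $\widetilde\theta_n$ be the mean of $\Pi_n$, and let $\tilde\pi_n$ be the density of $\sqrt n(\theta-\widetilde\theta_n)$ under $\Pi_n$.

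\begin{theorem}[Quasi-Posterior]\label{thm:BvM}
Let Assumptions \ref{A:latent} to \ref{A:prior} hold. Along every sequence $P=P_n\in\mathcal P_\kappa$,
\[
\int(1+|h|^2)\,|\tilde\pi_n(h)-\pi_{\infty,P}(h)|\,dh=o_P(1),
\qquad \sqrt n\,V_P^{-1/2}(\widetilde\theta_n-\theta_P)\Rightarrow\N(0,I_p),
\]
where $\pi_{\infty,P}$ is the $\N(0,V_P)$ density.
\end{theorem}

\begin{corollary}\label{cor:coverage}
The equal-tailed $1-\alpha$ credible interval for each coordinate of $\theta$ has coverage tending to $1-\alpha$, uniformly over $\mathcal P_\kappa$. The set $\{\theta\in\Theta:-2L_n(\theta)\le\chi^2_{KJ,1-\alpha}\}$ has coverage tending to $1-\alpha$, uniformly over all laws in the model with $S_P\succeq\kappa I$.
\end{corollary}

The second set is that of Stock and Wright (2000). Here it is robust to weak instruments and to the form of the first stage at the same time.

\section{The Petrin--Train Model}\label{sec:PT}

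Let $P_0$ be generated by \eqref{PT} with $\Sigma_v\succ0$ and a measurable function $\zeta$.

The probit version, with $\Sigma\succ0$, satisfies Assumption \ref{A:latent} with
\[
\xi=\lambda v+\tilde\epsilon,\qquad \Omega=\lambda^2\Sigma_v+\Sigma,\qquad\Gamma=\lambda\Sigma_v,\qquad T=\zeta(Z)+v-\Gamma\Omega^{-1}\xi .
\]
Condition \eqref{key} says that $\Sigma_0\succ0$, so it places $P_0$ in Model P for all small $q$. We normalize $\Omega_{11}$, whereas Liu and Yu (2024) normalize $\Sigma_{11}$, and we do not estimate $\lambda$ and $\Sigma_v$ separately.

If $\beta\lambda>0$, then \eqref{PT} belongs to Model D for every law of $\tilde\epsilon$. Take $\xi=\lambda v$, $\epsilon=\tilde\epsilon$, $T=\zeta(Z)$ and $H=(\lambda/\beta)\Sigma_v$.

\begin{assumption}[Relevance]\label{A:rel}
The true value $\theta_0$ is interior to $\Theta$, and $K\ge p+1$.

In Model P, $\beta_0+\lambda\ne0$, and $Wa+a'\zeta(Z)=0$ a.s.\ only if the vector $a$ and the scalar $a'$ are zero.

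In Model D, no nonzero linear combination of the coordinates of $\zeta(Z)$ is a.s.\ affine in the entries of $W$. Also, $Wa$ is a.s.\ constant only if $a=0$, and the support of $Z$ has at least $K$ points.
\end{assumption}

\begin{theorem}[Inference for Every First Stage]\label{thm:PT}
Let $P_0$ be as above, and let Assumptions \ref{A:models}, \ref{A:prior} and \ref{A:rel} hold. For Lebesgue-almost every $(\omega_1,\dots,\omega_K)$ there are $\kappa,r>0$ such that $\mathcal P_\kappa$ contains every law in the model within total variation distance $r$ of $P_0$. In particular, Theorem \ref{thm:BvM} and Corollary \ref{cor:coverage} hold at $P_0$ and uniformly over this neighborhood.
\end{theorem}

Suppose the centers are drawn once from any density. For each measurable relevant $\zeta$, the procedure is then root-$n$ consistent and calibrated with probability one. Its construction does not depend on $\zeta$. The neighborhood contains every first stage that is close enough to $\zeta$ in probability, however rough. It also contains laws with heteroskedastic and non-normal first-stage errors.

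\begin{remark}
Condition \eqref{key} holds whenever $\beta\lambda\ge0$, as in the simulation designs of Liu and Yu (2024). For prices one expects $\beta\lambda<0$. By the Cauchy--Schwarz inequality, \eqref{key} still holds if $4\beta^2\Sigma_v\prec\Omega$. So it suffices that the unexplained part of price moves utility by less than half a standard deviation of the structural error, whatever their correlation.
\end{remark}

\section{The Sharp Boundary for Binary Choice}\label{sec:binary}

Let $J=1$ and write the probit model as
\[
Y=\1\{W\delta+\beta X+\varepsilon>0\},\qquad X=\zeta(Z)+v .
\]
The pair $(\varepsilon,v)$ is centered normal and independent of $Z$. Its variances are $1$ and $\sigma^2$, and its covariance is $\Gamma$, with $\Gamma^2<\sigma^2$. Let $\theta=(\delta,\beta,\Gamma)$ and $c=-\beta\Gamma$. A unit increase in $\varepsilon$ lowers $\beta X$ by $c$ on average. We hold $\sigma^2$ and the law of $Z$ fixed, and consider
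\[
\mathcal N_r=\big\{(\theta,\zeta):\ |\theta-\theta_0|\le r,\ \ \E(\zeta(Z)-\zeta_0(Z))^2\le r^2\big\}.
\]

\begin{assumption}[Design]\label{A:binary}
The law of $Z$ has no atoms. The coordinates of $(W,\zeta_0(Z))$ are bounded and linearly independent in $L_2$.
\end{assumption}

\begin{theorem}[Phase Transition]\label{thm:phase}
Let Assumption \ref{A:binary} hold, and put $c_0=-\beta_0\Gamma_0$.

(i) If $c_0\notin[2-\sqrt2,2+\sqrt2]$, there are $r>0$ and estimators $\widehat\theta_n$ such that
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\sup_{\mathcal N_r}P_{\theta,\zeta}\big(\sqrt n|\widehat\theta_n-\theta|>M\big)=0 .
\]

(ii) If $c_0\in(2-\sqrt2,2+\sqrt2)$, there is $\alpha>0$ with the following property. For every $r>0$ and every continuously differentiable real function $f$ with $\nabla f(\theta_0)\ne0$,
\[
\liminf_{n\to\infty}\ \inf_{\widehat f_n}\ \sup_{\mathcal N_r}P_{\theta,\zeta}\big(|\widehat f_n-f(\theta)|\ge n^{-1/2+\alpha}\big)\ge\tfrac12 .
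\]
\end{theorem}

Part (ii) applies to every coefficient and every coefficient ratio, even with strong instruments and a known linear $\zeta_0$. Some restriction such as \eqref{key} is therefore unavoidable.

The estimators in part (i) are local GMM estimators. For $1/2\le c_0<2-\sqrt2$ they use \eqref{momP} with a negative $q$. For $c_0>2+\sqrt2$ they use a different construction. The observations with $Y=1$ and those with $Y=0$ each give an unbiased estimate of the same function of the latent first stage, and the moment function is the difference of the two.

\begin{remark}
The least favorable first stages in part (ii) differ from $\zeta_0$ only on sets of vanishing probability, but they are not uniformly bounded in $n$. The theorem makes no claim about classes with a known bound on $\sup|\zeta|$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

On a large and explicit part of the parameter space, inference in the Petrin--Train model needs no first stage, and one quasi-posterior delivers both the estimate and valid intervals. In binary probit this robustness fails exactly on a bounded interval of endogeneity strengths, up to its endpoints.

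Several questions remain open. For $J\ge2$ we have shown only that \eqref{key} is sufficient. We do not decide the cases $c=2\pm\sqrt2$ or find the exact exponent between them. We also make no claim that $V_P$ is the smallest attainable variance, and we have not studied finite-sample performance. When the first stage can be estimated well, a control function estimator may be more precise.

\section{Appendix A: Proofs of Main Results}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
Condition on $(T,Z)$. Then $(X,\xi,\eta,e)$ is jointly normal and independent of $\epsilon$, with $\operatorname{Cov}(X,\xi)=\Gamma$. Write $V=\Var X$.

(i) The vectors $U-\epsilon$ and $U^*$ have the same mean. Their covariances with $X+\eta$ agree:
\[
\operatorname{Cov}(X+\eta,\,U-\epsilon)=\beta V+\Gamma=\operatorname{Cov}(X+\eta,\,U^*).
\]
Their variances agree as well, because $\beta^2V+\beta(\Gamma+\Gamma^\top)+\Omega=\beta^2V+q\Gamma^\top\Gamma+\Sigma_q$. This proves equality in law.

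In Model P it follows that $\E[f(X+\eta)\{Y-\chi(U^*)\}\mid T,Z]=0$ for every bounded $f$. Integrate out $\eta$ with the substitution $b=X+\eta$. This gives \eqref{momP}, conditionally on $(T,Z)$, for almost every $b$. Continuity extends it to every $b$.

(ii) We have $U-\beta\tilde X=(\xi-\beta\eta)+\epsilon$ and $\operatorname{Cov}(\tilde X,\xi-\beta\eta)=\Gamma-\beta H=0$. The conditional law of $\xi-\beta\eta$ is $\N(0,\Omega+\beta^2H)$, which does not depend on $(T,Z)$. This proves independence. Hence $\E[Y\mid\tilde X=a,T,Z]=\E F(\beta a+\epsilon;\Omega+\beta^2H)$. Integrating out $\eta$ as in (i) and taking $a=0$ gives \eqref{momD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BvM}]
We first record three facts that hold uniformly over all laws $P$ of $(Y,X,Z)$.

(a) The function $g_\theta$ is bounded. After $e$ is integrated out, its first two $\theta$-derivatives are bounded on a neighborhood of $\Theta$. Indeed, differentiation produces polynomial factors, which the Gaussian weights absorb.

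(b) We have $P|g_\theta-g_{\theta'}|^2\to0$ as $|\theta-\theta'|\to0$. In Model D this follows from (a). In Model P the weight is small outside a large ball in $(X,Z)$. Inside that ball, the probability that the two simulated choices differ tends to zero uniformly, since $\Sigma_q$ is uniformly positive definite.

(c) The coordinates of $\{g_\theta\}$ and $\{g_\theta g_\theta^\top\}$ have $L_2(Q)$ covering numbers that are polynomial, uniformly in $Q$. In Model D they are Lipschitz in $\theta$. In Model P each simulated choice indicator is the indicator of an intersection of $J$ half-spaces in $(X,W,e)$. For a bounded class with such covering numbers, $\mathbb G_n$ is bounded in probability and asymptotically $L_2(P)$-equicontinuous, uniformly in $P$ (van der Vaart and Wellner, 1996, Theorems 2.8.2, 2.8.3 and 2.14.1).

Put $\theta=\theta_P+h/\sqrt n$. By (a) to (c), uniformly for $h$ in compact sets,
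\[
\sqrt n\,\mathbb P_ng_\theta=\mathbb G_ng_{\theta_P}+G_Ph+o_P(1),\qquad \mathbb P_ng_\theta g_\theta^\top=S_P+o_P(1).
\]
By \eqref{Pkappa} and (a), the eigenvalues of $S_P$ and $V_P$ are bounded away from zero and infinity. Let $\Delta_n=-V_PG_P^\top S_P^{-1}\mathbb G_ng_{\theta_P}$. Completing the square gives
\[
L_n(\theta)=-\tfrac12(h-\Delta_n)^\top V_P^{-1}(h-\Delta_n)+R_n+o_P(1)
\]
on compact sets, where $R_n=O_P(1)$ does not depend on $h$.

For the tails, let $M_n=\sup_\Theta|\mathbb G_ng_\theta|=O_P(1)$. Boundedness of $g_\theta$ and \eqref{Pkappa} give $L_n(\theta)\le-(\kappa|h|-M_n)_+^2/C$ on all of $\Theta$. So the integral of $(1+|h|^2)e^{L_n}\pi$ over $|h|>M$ is arbitrarily small in probability when $M$ is large.

The density $\pi$ is uniformly continuous and bounded away from zero. Hence the quasi-posterior density of $h$ differs from the $\N(\Delta_n,V_P)$ density by $o_P(1)$ in the norm $\int(1+|h|^2)|\cdot|\,dh$. In particular $\sqrt n(\widetilde\theta_n-\theta_P)=\Delta_n+o_P(1)$. Recentering gives the first claim. The Lindeberg central limit theorem for $\Delta_n$ gives the second.
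\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:coverage}]
By Theorem \ref{thm:BvM}, the $a$-quantile of the $j$th coordinate under $\Pi_n$ is
\[
\widetilde\theta_{n,j}+\Phi^{-1}(a)\sqrt{(V_P)_{jj}/n}+o_P(n^{-1/2})
\]
along every sequence in $\mathcal P_\kappa$. This gives the first claim. For the second, $g_{\theta_P}$ is bounded and centered, with variance at least $\kappa I$. Hence $-2L_n(\theta_P)\Rightarrow\chi^2_{KJ}$ along every such sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PT}]
Let $\mu(\theta;\omega)=P_0g(\theta;\omega)$, and write $\zeta$ for $\zeta(Z)$.

\emph{Step 1: all centers together identify $\theta_0$.} We prove two claims.
\begin{enumerate}
\item[(I)] If $\theta\in\Theta^\circ$ and $\mu(\theta;\cdot)\equiv0$, then $\theta=\theta_0$.
\item[(II)] If $\partial_\theta\mu(\theta_0;\cdot)\dot\theta\equiv0$, then $\dot\theta=0$.
\end{enumerate}
Gaussian convolution is injective on finite signed measures. So vanishing for all $z$ means that the conditional moment given $Z$, or its derivative, vanishes a.s. By continuity it does so for all $b$ simultaneously.

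In Model P, let $U^*_\theta$ be the vector $U^*$ computed with parameter $\theta$. Put $\Lambda=\Sigma_v+I_J/q$ and $A_\theta=(\beta\Sigma_v+\Gamma^\top)\Lambda^{-1}$. Given $Z$ and $X+\eta=b$, the vector $U_\theta^*$ is normal with mean and variance
\[
u_\theta(b)=W\delta+\beta\zeta+A_\theta(b-\zeta),\qquad
\Psi_\theta=\beta^2\Sigma_v+\beta(\Gamma+\Gamma^\top)+\Omega-A_\theta\Lambda A_\theta^\top\succeq\Sigma_q .
\]
By Theorem \ref{thm:moments}, the conditional moment is a positive function, free of $\theta$, times
\[
F(u_{\theta_0}(b);\Psi_{\theta_0})-F(u_\theta(b);\Psi_\theta).
\]
The matrix $A_{\theta_0}=(\beta_0+\lambda)\Sigma_v\Lambda^{-1}$ is invertible, so $u_{\theta_0}(b)$ ranges over $\R^J$.

Under the hypothesis of (I), Lemma \ref{lem:probit}(a) gives $u_\theta=su_{\theta_0}$ and $\Psi_\theta=s^2\Psi_{\theta_0}$ for some $s>0$. Since $A_\theta=sA_{\theta_0}$, the number $s$ does not depend on $Z$. Taking $b=\zeta$ and using Assumption \ref{A:rel} gives $(\delta,\beta)=s(\delta_0,\beta_0)$. The equations for $A_\theta$ and $\Psi_\theta$ then give $\Gamma=s\Gamma_0$ and $\Omega=s^2\Omega_0$. The normalization forces $s=1$.

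Under the hypothesis of (II), Lemma \ref{lem:probit}(b) gives in the same way $(\dot\delta,\dot\beta,\dot\Gamma,\dot\Omega)=s(\delta_0,\beta_0,\Gamma_0,2\Omega_0)$. The normalization forces $s=0$.

In Model D, the weight in \eqref{momD} tilts the law of $v$ given $Z$ to a normal law. Its mean is $-\Sigma_v(\Sigma_v+H)^{-1}(\zeta+W\gamma)$ and its variance is $(\Sigma_v^{-1}+H^{-1})^{-1}$. So the conditional moment is a positive function times $\bar F_H(u_\theta)-\varpi$, where
\begin{gather*}
u_\theta=\zeta+W\gamma_0-M_H(\zeta+W\gamma),\qquad M_H=(\Sigma_v+H_0)(\Sigma_v+H)^{-1},\\
\bar F_H(u)=\E F\big(\beta_0u+\epsilon;\ (\beta_0+\lambda)^2(\Sigma_v^{-1}+H^{-1})^{-1}\big).
\end{gather*}
By Lemma \ref{lem:probit}(c), the Jacobian of $\bar F_H$ is everywhere $\beta_0$ times a positive definite matrix. Hence $\bar F_H$ is injective.

Under the hypothesis of (I), $u_\theta$ is therefore a.s.\ constant. Assumption \ref{A:rel} gives first $M_H=I_J$, so that $H=H_0$, and then $\gamma=\gamma_0$. Finally $\varpi=\bar F_{H_0}(0)=\varpi_0$.

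For (II), note that $u_{\theta_0}=0$. Differentiation shows that $\dot H(\Sigma_v+H_0)^{-1}(\zeta+W\gamma_0)-W\dot\gamma$ is a.s.\ constant. Hence $\dot H=0$, then $\dot\gamma=0$, and then $\dot\varpi=0$.

\emph{Step 2: $\mu$ is real analytic on $\Theta^\circ\times\R^{J+d}$.} Let $(\theta,\omega)$ range over a small complex neighborhood of a real point. In Model P, integrating out $e$ replaces $\chi$ by $F(u;\Sigma_q)$. This Gaussian integral is holomorphic and bounded by $C\exp(C|\Im u|^2)$. Here $|\Im u|$ is at most an arbitrarily small multiple of $1+|X|+|Z|$, while the weight is at most $C\exp(-q|X|^2/4-|Z|^2/4)$. In Model D, the weight in \eqref{momD} is at most $\exp(C|W\Im\gamma|^2)$, which the factor in $Z$ absorbs. In both cases the integrand is holomorphic and bounded.

\emph{Step 3: $p+1$ centers suffice.} By Steps 1 and 2, for each $\theta\ne\theta_0$ we have $\mu(\theta;\omega)\ne0$ for almost every $\omega$.

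Suppose the common zeros of $\mu(\cdot;\omega_1),\dots,\mu(\cdot;\omega_k)$ in $\Theta^\circ\setminus\{\theta_0\}$ lie in countably many connected analytic submanifolds of dimension at most $p-k$. This is true for $k=0$. Pick a point in each submanifold. For almost every $\omega_{k+1}$, the function $\mu(\cdot;\omega_{k+1})$ is nonzero at all these points.

The zeros of a nontrivial analytic function on a connected manifold lie in countably many analytic hypersurfaces. Indeed, at each zero some partial derivative, possibly of order zero, vanishes and has nonzero gradient. So the dimension drops by one, and no zero remains after $p+1$ steps. The exceptional set of centers is $\sigma$-compact, so it is null by Fubini's theorem.

Similarly, for each $\dot\theta\ne0$ we have $\partial_\theta\mu(\theta_0;\omega)\dot\theta\ne0$ for almost every $\omega$. Each new center therefore reduces the kernel of the stacked Jacobian until it is trivial. Thus $G_{P_0}$ has full column rank. By compactness, $|P_0g_\theta|\ge\kappa_0|\theta-\theta_0|$ on $\Theta$ for some $\kappa_0>0$.

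\emph{Step 4: $S_{P_0}\succ0$.} In Model P, the variance of $g_{\theta_0}$ given the data is block diagonal. Its blocks are positive definite, because every simulated choice has positive probability.

In Model D, every choice has positive probability given $Z$, and the $J+1$ values of $Y-\varpi_0$ span $\R^J$. So a null vector of $S_{P_0}$ would make the functions $e^{-|Z-z_k|^2/2}$ linearly dependent in $L_2$. A nonzero element of $L_2$ is orthogonal to $e^{-|Z-z|^2/2}$ only for a null set of $z$, by analyticity and injectivity. Since $L_2$ has dimension at least $K$, induction shows that the $K$ functions are linearly independent for almost all centers.

\emph{Step 5: neighborhoods.} Let $P$ be within distance $r$ of $P_0$. By fact (a) in the proof of Theorem \ref{thm:BvM}, $Pg_\theta$ and its Jacobian are uniformly within $Cr$ of those under $P_0$. Hence $\kappa_0|\theta_P-\theta_0|\le|P_0g_{\theta_P}|\le Cr$. For small $r$, the second inequality in \eqref{Pkappa} holds on a fixed small ball around $\theta_0$, where the Jacobian is close to $G_{P_0}$. Outside that ball it follows from $|Pg_\theta|\ge|P_0g_\theta|-Cr$. The first inequality follows from Step 4 and fact (b).
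\end{proof}

\medskip
The two parts of Theorem \ref{thm:phase} use some common notation. Given $Z$, the latent pair $(U,X)$ is normal with a nonsingular variance. Its likelihood ratio with respect to $(\theta_0,\zeta_0)$ is twice continuously differentiable in $\theta$ as an element of $L_2$, uniformly in $Z$. Taking conditional expectations, the same holds for $(Y,X)$.

For a direction $\dot\theta$, let $\dot p$ be the derivative at $(\theta_0,\zeta_0)$ of the density of $(Y,X)$ given $Z$. The law of $X$ does not depend on $\theta$, so $\dot p(1,\cdot)=-\dot p(0,\cdot)=:\psi$.

When $\beta_0\neq0$ we may replace $X$ by $x=-(W\delta_0+\beta_0X)$, and a value $\zeta$ of the first stage by $t=-(W\delta_0+\beta_0\zeta)$. Let $t_0$ correspond to $\zeta_0(Z)$. Put $s^2=\beta_0^2\sigma^2$ and $\tau^2=s^2-c_0^2>0$. Under $\theta_0$,
\begin{equation}\label{xt}
x=t+c_0\varepsilon+\tau e,\qquad Y=\1\{\varepsilon>x\},
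\end{equation}
where $\varepsilon$ and $e$ are independent standard normal variables. Differentiating the probit probability of $Y=1$ given $(x,Z)$ shows that
\begin{equation}\label{psi}
\psi(x)=(a_0+a_1x)\,\phi(x)\,\phi_\tau\big((1-c_0)x-t_0\big),
\end{equation}
where $a_0,a_1,t_0$ are bounded functions of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:phase}(i)]
Call a function $m_\theta(Y,X,W)$ \emph{admissible} if it has the following two properties on some closed ball $\mathcal B$ around $\theta_0$.
\begin{enumerate}
\item[(A1)] $\E_{\theta,\zeta}[m_\theta\mid Z]=0$ for all $\theta\in\mathcal B$ and all $\zeta$.
\item[(A2)] The supremum over $\mathcal B$ of $|m|+|\partial_\theta m|+|\partial^2_\theta m|$ has a conditional second moment given $Z$ that is bounded, uniformly over $\theta\in\mathcal B$ and all $\zeta$.
\end{enumerate}
Differentiating (A1) gives
\begin{equation}\label{jac}
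\E_{\theta_0,\zeta_0}[\partial_\theta m_{\theta_0}\dot\theta\mid Z]=-\int\{m_{\theta_0}(1,\cdot)-m_{\theta_0}(0,\cdot)\}\,\psi .
\end{equation}

\emph{Step 1: reduction.} It suffices to find countably many admissible functions such that \eqref{jac} vanishes for all of them only if $\psi=0$.

To see this, put $\lambda=\Gamma/\sigma^2$. Then
\[
P(Y=1\mid X,Z)=\Phi\Big(\frac{W\delta+(\beta+\lambda)X-\lambda\zeta_0(Z)}{\sqrt{1-\lambda^2\sigma^2}}\Big).
\]
The map $\theta\mapsto(\delta,\beta+\lambda,\lambda)/\sqrt{1-\lambda^2\sigma^2}$ has an invertible derivative. So by Assumption \ref{A:binary}, each $\dot\theta\ne0$ gives $\psi\ne0$ with positive probability. The expected gradients of the products $a(Z)m_\theta$, with $a$ bounded and $m$ admissible, therefore span $\R^p$. Stack $p$ such products into a vector $g_\theta$ with a nonsingular expected Jacobian.

The laws in $\mathcal N_r$ converge in total variation to $P_{\theta_0,\zeta_0}$ as $r\to0$. By (A1) and (A2), for small $r$ there is $\kappa>0$ such that $|P_{\theta,\zeta}g_{\theta'}|\ge\kappa|\theta'-\theta|$ whenever $(\theta,\zeta)\in\mathcal N_r$ and $|\theta'-\theta_0|\le r$. The class $\{g_{\theta'}\}$ is Lipschitz in $\theta'$, with a Lipschitz constant that is uniformly bounded in $L_2$. Hence $\sup_{\theta'}|\mathbb G_ng_{\theta'}|=O_P(1)$ uniformly (van der Vaart and Wellner, 1996, Theorems 2.7.11 and 2.14.2). A minimizer of $|\mathbb P_ng_{\theta'}|$ over $|\theta'-\theta_0|\le r$ then has the required property.

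\emph{Step 2: the case $c_0<2-\sqrt2$.} Let $\sigma_q^2=1+2\beta\Gamma-q\Gamma^2$. Choose $q$ so that $\sigma_q^2>0$ at $\theta_0$. If $c_0<1/2$, take $q>0$. Otherwise take $q\in(-\beta_0^2/2,0)$. This is possible because $\sigma_q^2=(c_0^2-4c_0+2)/2>0$ at $q=-\beta_0^2/2$. For rational $b$ define
\[
m_\theta=e^{-qX^2/2+bX}\Big\{Y-\Phi\Big(\frac{W\delta+\beta X+\Gamma(b-qX)}{\sigma_q}\Big)\Big\}.
\]

To check (A1), write $X=T+\Gamma\varepsilon$ and condition on $(T,Z)$. We have $1+q\Gamma^2>0$ near $\theta_0$. The weight tilts $\varepsilon$ to a normal law with variance $1/(1+q\Gamma^2)$, under which $\E\varepsilon=\Gamma(b-q\E X)$. Under this law, $\beta X+\varepsilon$ and $\beta X+\Gamma(b-qX)+\sigma_qe$ have the same mean. They have the same variance because
\[
(1+\beta\Gamma)^2=\Gamma^2(\beta-q\Gamma)^2+\sigma_q^2(1+q\Gamma^2).
\]
This proves (A1).

If $q>0$, all terms in (A2) are bounded. Suppose $q<0$. Then $\beta-q\Gamma$ has the sign of $\beta$, and
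\[
q+(\beta-q\Gamma)^2/\sigma_q^2=(q+\beta^2)/\sigma_q^2>0 .
\]
So $m_\theta$ and its derivatives become bounded when $Y$ is replaced by $\1\{\beta_0X>0\}$. The difference $e^{-qX^2/2+bX}(Y-\1\{\beta_0X>0\})$ does not involve the argument $\theta$. It vanishes unless $|\beta X|\le|\varepsilon|+C$. It is therefore at most $Ce^{a\varepsilon^2}$ for some $a<1/4$, which proves (A2).

Finally, $\int e^{-qX^2/2+bX}\psi=0$ for all rational $b$ implies $\psi=0$, by uniqueness of Laplace transforms. For $q<0$ the integrals converge by \eqref{psi}.

\emph{Step 3: the case $c_0>2+\sqrt2$.} Put $x=-(W\delta+\beta X)$, $\rho=(c-1)/c^2$ and $k(u)=e^{\rho u^2/2}$. Given $(T,Z)$, we have $x=-(c-1)y+c\varepsilon$ for a number $y$ determined by $(T,Z)$. Moreover $Y=\1\{\varepsilon>x\}=\1\{x<y\}$. The identity
\[
(x+(c-1)y)^2=cx^2+c(c-1)y^2-(c-1)(x-y)^2
\]
shows that the conditional density of $x$ is proportional to $e^{-x^2/(2c)}k(x-y)$.

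On $[0,\infty)$ define the Volterra resolvent $R=\sum_{j\ge1}(-k')^{*j}$. For nonnegative $u_i$ we have $\sum u_i^2\le(\sum u_i)^2$. So, also for complex $\rho$,
\begin{equation}\label{resolvent}
|R(u)|\le e^{|\rho|u^2/2}\sum_{j\ge1}\frac{|\rho|^ju^{2j-1}}{(2j-1)!}\le \sqrt{|\rho|}\,e^{|\rho|u^2/2+\sqrt{|\rho|}\,u}.
\end{equation}
Near zero, $R(u)=-\rho u-\rho^2u^3/3+O(u^5)$. For a smooth compactly supported function $E$, put
\[
G_1(x)=E'(x)+\int_0^\infty R(u)E'(x-u)\,du,\qquad G_0(x)=E'(x)+\int_0^\infty R(u)E'(x+u)\,du,
\]
and let $m_\theta=e^{x^2/(2c)}G_Y(x)$. Then
\[
\int_{-\infty}^yG_1(x)k(x-y)\,dx=E(y),\qquad\int_y^\infty G_0(x)k(x-y)\,dx=-E(y).
\]
Indeed, the two sides of each equation vanish on a half-line, and their derivatives agree because $R+k'+k'*R=0$. Adding the two equations proves (A1).

For (A2), use \eqref{resolvent} and Cauchy's estimate in $\rho$. They show that $m_\theta$ and its derivatives in $(x,c)$ are $O(e^{ax^2})$ near $c_0$, for any
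\[
a>\frac{\rho_0}2+\frac1{2c_0}=\frac{2c_0-1}{2c_0^2}.
\]
This threshold is below $1/4$, because $c_0^2-4c_0+2>0$. The function $G_1$ vanishes for $x<-C$, and $x<\varepsilon$ when $Y=1$. The symmetric statement holds for $G_0$. Hence $|x|\le|\varepsilon|+C$ wherever $m_\theta$ or a derivative is nonzero. Evaluating the index at another $\theta'\in\mathcal B$ changes it to $(\beta'/\beta)x+O(1)$. For a small ball, the supremum in (A2) is thus at most $Ce^{a'\varepsilon^2}$ with $a'<1/4$.

It remains to verify the condition of Step 1. Extend $R$ to an odd function, so that $G_1-G_0=R*E'$. By \eqref{psi}, $\psi(x)e^{x^2/(2c_0)}=b_0N(x)+b_1N'(x)$ for a normal density $N$. Its precision exceeds $1-1/c_0>\rho_0$, so $N*R$ is well defined.

Suppose $\psi\ne0$ and \eqref{jac} vanishes for a countable dense set of test functions $E$. Then $b_0(N*R)+b_1(N*R)'$ is constant. So $N*R$ is affine, or is a constant plus an exponential. Convolution with $N$ is injective by uniqueness of Laplace transforms, so $R$ has the same form. Being odd, $R$ must be linear. This contradicts its nonzero cubic term.
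\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}(ii)]
Here $\beta_0\neq0$, so we use the coordinates \eqref{xt}. Let $p_{\theta,t}$ be the density of $(Y,x)$ given $Z$ when the parameter is $\theta$ and the first stage has the value corresponding to $t$. Put $p_t=p_{\theta_0,t}$, $\nu(dt)=\frac12e^{-|t|}dt$ and $\bar p=\int p_t\,\nu(dt)$. Let $\|\cdot\|$ be the $L_2(\bar p)$ norm, and let $\E_t$ denote expectation under $p_t$. Take $\dot\theta=\nabla f(\theta_0)$.

\emph{Step 1: duality.} Apply Lemma \ref{lem:hardy} to $m-\E_0m$. Since $\int\dot p=0$, and $|\E_0m|\le C\|m\|$ by \eqref{pbar}, we obtain for every $L\ge1$
\[
\Big|\int m\,\dot p\Big|\le Ce^{-\vartheta L^2}\|m\|+Ce^{AL^2}\sup_{|t|\le DL}|\E_tm-\E_0m| .
\]
Regard $m\mapsto\int m\dot p$ as a functional on the pairs $(m,\E_\cdot m-\E_0m)$, and extend it to $L_2(\bar p)\times C[-DL,DL]$ by the Hahn--Banach theorem. The Riesz representation theorems give a function $u$ and a signed measure $\mu$ on $[-DL,DL]$, of total mass zero, such that
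\begin{equation}\label{dual}
\dot p=\int p_t\,\mu(dt)+u\bar p,\qquad\|u\|\le Ce^{-\vartheta L^2},\qquad|\mu|(\R)\le Ce^{AL^2}.
\end{equation}
By \eqref{psi} and \eqref{pbar}, the functions $\dot p/\bar p$ lie in a compact subset of $L_2(\bar p)$ as $Z$ varies. Using a finite net, we may take $\mu$ to be a measurable function of $Z$ with finitely many values.

\emph{Step 2: two mixtures.} Put $w=e^{-\vartheta L^2}$, $\Delta=e^{-(A+2\vartheta)L^2}$ and $\theta_1=\theta_0+\Delta\dot\theta$. For large $L$ define the probability measures
\[
G_0=a\,\delta_{t_0}+w\nu+\Delta\mu^+,\qquad G_1=a\,\delta_{t_0}+w\nu+\Delta\mu^-,\qquad a=1-w-\Delta\mu^+(\R),
\]
where $\delta_{t_0}$ is a point mass. By \eqref{dual},
\begin{equation}\label{offcenter}
\int(1+t^2)\,(w\nu+\Delta\mu^\pm)(dt)\le Cw .
\end{equation}
Let $q_j=\int p_{\theta_j,t}\,G_j(dt)$ for $j=0,1$, and let $q'=a\,p_{\theta_1,t_0}+\int p_t\,(w\nu+\Delta\mu^-)(dt)$. Write $d_H$ for the Hellinger distance.

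Comparing the latent normal laws gives $d_H^2(p_{\theta_1,t},p_t)\le C\Delta^2(1+t^2)$. Convexity and \eqref{offcenter} then give $d_H^2(q_1,q')\le C\Delta^2w$. Next, by \eqref{dual},
\[
q'-q_0=a\,(p_{\theta_1,t_0}-p_{t_0}-\Delta\dot p)-(1-a)\Delta\dot p+\Delta u\bar p .
\]
Use $q_0\ge p_{t_0}/2$ for the first two terms and $q_0\ge w\bar p$ for the third. This yields
\[
d_H^2(q',q_0)\le\int\frac{(q'-q_0)^2}{q_0}\le C\big(\Delta^4+w^2\Delta^2+\Delta^2w\big).
\]
Hence $d_H^2(q_0,q_1)\le C\Delta^2w=C\Delta^{2+\vartheta/(A+2\vartheta)}$, uniformly in $Z$. Choose $L=L_n$ so that $\Delta=n^{-1/2+2\alpha}$. For small $\alpha>0$, depending only on $A$ and $\vartheta$, we have $n\,d_H^2(q_0,q_1)\to0$.

\emph{Step 3: from mixtures to first stages.} Since $Z$ has no atoms, we can partition $\R^d$ into finitely many cells of probability at most $n^{-3}$. Attach an independent uniform variable to each cell. Under hypothesis $j$, let $t(z)$ be the quantile function of $G_j(\cdot\mid z)$, evaluated at the variable of the cell containing $z$. Let $\zeta(z)$ be the corresponding first stage. This defines a prior on measurable functions $\zeta$. By \eqref{offcenter} and Markov's inequality, $(\theta_j,\zeta)\in\mathcal N_r$ with prior probability tending to one.

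With probability at least $1-1/n$, the $Z_i$ fall in distinct cells. Given such $Z_1,\dots,Z_n$, the observations are independent under the prior mixture, with densities $q_j(\cdot\mid Z_i)$. By Step 2, the total variation distance between the two mixtures tends to zero. Finally, $|f(\theta_1)-f(\theta_0)|>2n^{-1/2+\alpha}$ for large $n$. An estimator that violated the claim would give a test between the two mixtures whose error probabilities sum to less than one by a fixed amount, which is impossible.
\end{proof}

\section{Appendix B: Proofs of Technical Lemmas}

\begin{lemma}\label{lem:probit}
Let $\Psi,\Psi'\succ0$, let $\dot\Psi$ be symmetric, and let $B\in\R^{J\times J}$ and $a\in\R^J$.

(a) If $F(Bu+a;\Psi')=F(u;\Psi)$ for all $u$, then $B=sI_J$, $a=0$ and $\Psi'=s^2\Psi$ for some $s>0$.

(b) If $\frac{d}{dt}F(u+t(Bu+a);\Psi+t\dot\Psi)|_{t=0}=0$ for all $u$, then $B=sI_J$, $a=0$ and $\dot\Psi=2s\Psi$ for some $s\in\R$.

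(c) The Jacobian of $u\mapsto F(u;\Psi)$ is positive definite.
\end{lemma}

\begin{proof}
Give every vector a zeroth coordinate equal to $0$. For $0\le j<k\le J$, let $l$ be the vector with $l^\top u=u_k-u_j$. Put $\sigma_l^2=l^\top\Psi l$ and $\sigma_l'^2=l^\top\Psi'l$. Let $w$ be a vector whose largest coordinates are exactly the $j$th and the $k$th.

(a) As $R\to\infty$, the choice distribution at mean $u+Rw$ concentrates on $\{j,k\}$, and alternative $k$ has limiting probability $\Phi(l^\top u/\sigma_l)$. The limit at mean $Bu+a+RBw$ charges exactly the largest coordinates of $Bw$. These must therefore be $j$ and $k$, and $l^\top(Bu+a)/\sigma'_l=l^\top u/\sigma_l$ for all $u$. With $s_l=\sigma'_l/\sigma_l$, this says
\begin{equation}\label{eigen}
l^\top B=s_ll^\top,\qquad l^\top a=0 .
\end{equation}
The pairs with $j=0$ show that $a=0$ and that $B$ is diagonal. The other pairs show that all $s_l$ equal one number $s$. The quadratic forms at the vectors $l$ determine a symmetric matrix, so $\Psi'=s^2\Psi$.

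(b) At mean $u+Rw$, the events ``$k$ is chosen'' and ``$k$ beats $j$'' differ by an event of probability at most $Ce^{-R^2/C}$. The normal score in $t$ has $L_2$ norm $O(R)$. By the Cauchy--Schwarz inequality, the $t$-derivatives of the two probabilities differ by $o(1)$. Hence
\[
l^\top(Bu+a)+R\,l^\top Bw-s_l\,l^\top u\to0,\qquad s_l=l^\top\dot\Psi l/(2\sigma_l^2).
\]
This forces $l^\top Bw=0$ and gives \eqref{eigen}. We conclude as in (a).

(c) The map $F$ is the gradient of the expected maximum utility, so its Jacobian is symmetric. Its off-diagonal entries are nonpositive. Its column sums are positive, because the probability of alternative $0$ has negative partial derivatives. It is therefore strictly diagonally dominant with a positive diagonal.
\end{proof}

The next lemma says that, inside the critical interval, a function whose mean is nearly zero for all first stages is nearly uncorrelated with the score.

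\begin{lemma}\label{lem:hardy}
Let $c\in(2-\sqrt2,2+\sqrt2)$, $\tau>0$ and $s^2=c^2+\tau^2$. Let $p_t$ be the density of $(Y,x)$ in \eqref{xt} with $c_0=c$. Let $\bar p=\frac12\int p_te^{-|t|}dt$, and let $\|\cdot\|$ be the $L_2(\bar p)$ norm. There are $A,D,\vartheta>0$, depending only on $(c,\tau)$, such that
\[
\Big|\int m(y,x)\psi(x)\,dx\Big|\le Ce^{-\vartheta L^2}\Big(\|m\|+e^{AL^2}\sup_{|t|\le DL}|\E_tm|\Big)
\]
for all $L\ge1$, $m\in L_2(\bar p)$, $y\in\{0,1\}$ and $\psi$ of the form \eqref{psi}. The constant $C$ is uniform over bounded sets of $(a_0,a_1,t_0)$.
\end{lemma}

\begin{proof}
By the symmetry $(y,x,t)\mapsto(1-y,-x,-t)$, it suffices to treat $y=0$. By homogeneity we may assume that $\|m\|\le1$ and that $|\E_tm|\le e^{-AL^2}$ for $|t|\le DL$. The constants $D$ and $A$ are chosen last, and no other constant depends on them. Write $m_y=m(y,\cdot)$.

\emph{Step 1: density bounds.} The joint density of $(\varepsilon,x)$ is $\phi(\varepsilon)\phi_\tau(x-t-c\varepsilon)$, and $(\phi_\tau*e^{-|\cdot|})(u)\ge e^{-|u|}/C$. Hence
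\begin{equation}\label{pbar}
\bar p(1,x)\ge C^{-1}e^{-C|x|-x_+^2/2},\qquad \bar p(0,x)\ge C^{-1}e^{-C|x|-x_-^2/2},\qquad p_t\le Ce^{|t|}\bar p .
\end{equation}
In particular $t\mapsto\E_tm$ is continuous.

Put $r_t=e^{t^2/(2s^2)}p_t$ and $\ell=1-s^2/c$. Conditioning on $x$ gives
\[
r_t(0,x)=\phi_s(x)e^{xt/s^2}\Phi\Big(\frac{c(t-\ell x)}{s\tau}\Big),\qquad
r_t(1,x)=\phi_s(x)e^{xt/s^2}\Phi\Big(\frac{c(\ell x-t)}{s\tau}\Big).
\]
Consider the quadratic form
\[
Q(x,t)=\frac{x^2}4-\frac{x^2}{2s^2}+\frac{xt}{s^2}-\frac{c^2(t-\ell x)^2}{2s^2\tau^2}
=-\frac{x^2}4+\frac{t^2}{2s^2}-\frac{((1-c)x-t)^2}{2\tau^2}.
\]
It is strictly concave in $t$, and
\[
\max_tQ(x,t)=\frac{c^2-4c+2}{4c^2}\,x^2 .
\]
So $Q$ is negative definite. This is the only place where the two endpoints matter.

We claim that there is $\iota>0$ such that, for all $t\ge0$,
\begin{align}
e^{x_+^2/4}\,r_t(1,x)&\le Ce^{-\iota(x^2+t^2)}&&(x\in\R),\label{b1}\\
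e^{x^2/4}\,r_t(0,x)&\le Ce^{-\iota(x^2+|x|t)}&&(x\le0).\label{b0}
\end{align}
We use $\Phi(-u)\le e^{-u_+^2/2}$ and consider five cases.
\begin{itemize}
\item For \eqref{b1} with $x\ge0$ and $t\ge\ell x$, the left side is at most $Ce^{Q(x,t)}$.
\item For \eqref{b1} with $x\ge0$ and $t<\ell x$, it is at most $Ce^{Q(x,\ell x)}$, and $t\le|\ell|x$.
\item For \eqref{b1} with $x\le0$, it is at most $C\exp\{-x^2/(2s^2)-c^2(t-\ell x)_+^2/(2s^2\tau^2)\}$, and $t\le(t-\ell x)_++|\ell x|$.
\item For \eqref{b0} with $t\le\ell x$, the left side is at most $Ce^{Q(x,t)}$.
\item For \eqref{b0} with $t>\ell x$, it is at most $C\exp\{Q(x,\ell x)-|x|(t-\ell x)/s^2\}$, and $|x|t\le|x|(t-\ell x)+|\ell|x^2$.
\end{itemize}

\emph{Step 2: an entire function that decays on a segment.} Define
\[
\Lambda(z)=\int_{-L}^\infty m_0(x)\phi_s(x)e^{xz/s^2}\,dx .
\]
By \eqref{pbar} and the Cauchy--Schwarz inequality, $\Lambda$ is entire and
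\begin{equation}\label{growth}
|\Lambda(z)|\le\exp\{CL^2+C(\Re z)^2\}.
\end{equation}
For real $t$ we have
\[
\Lambda(t)=e^{t^2/(2s^2)}\E_tm-\int_\R m_1r_t(1,\cdot)+\int_{-L}^\infty m_0r_t(1,\cdot)-\int_{-\infty}^{-L}m_0r_t(0,\cdot).
\]
Let $t\ge0$. By the Cauchy--Schwarz inequality and \eqref{pbar} to \eqref{b0}, the three integrals are at most $Ce^{-\iota t^2}$, $Ce^{L^2/4-\iota t^2}$ and $Ce^{-\iota Lt}$ in absolute value. Set $A=D^2/(2s^2)+\iota D$. Then the first term is at most $e^{-\iota Lt}$ for $t\le DL$. Since $t^2\ge Lt-L^2/4$, we conclude that
\begin{equation}\label{decay}
|\Lambda(t)|\le\exp(CL^2-\iota Lt),\qquad0\le t\le DL .
\end{equation}
By \eqref{growth} and \eqref{decay}, there are constants $C_1,C_2$ such that the subharmonic function
\[
v(z)=L^{-2}\log|\Lambda(Lz)|+\iota\Re z-C_1
\]
satisfies $v\le0$ on $[0,D]$, and $v(z)\le C_2(\Re z)^2$ for $\Re z\ge0$.

\emph{Step 3: smallness on a vertical segment.} Put $a=(C_1+2)/\iota$ and $C_3=C_2a^2$. We show that for any $K>0$ we can choose $D$ so that
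\begin{equation}\label{vertical}
|\Lambda(L(a+iy))|\le e^{-L^2}\quad(|y|\le K),\qquad|\Lambda(L(a+iy))|\le e^{C_3L^2}\quad(y\in\R).
\end{equation}
The second bound is immediate. For the first, take $\varphi<\pi/2$ and $2<\varrho<\pi/\varphi$. On the sector $\{0\le\arg z\le\varphi,\ |z|\le D\}$ we have
\[
v(z)\le\frac{C_2\Im(z^2)}{2\tan\varphi}+C_2D^{2-\varrho}\,\frac{\Re\{(ze^{-i\varphi/2})^\varrho\}}{\cos(\varrho\varphi/2)} .
\]
This follows from the maximum principle. Both terms on the right are harmonic and nonnegative in the sector. The first equals $C_2(\Re z)^2$ on the edge $\arg z=\varphi$, and the second is at least $C_2D^2$ on the arc.

Choose $\varphi$ close to $\pi/2$, and then $D$ large. The sector then contains $\{a+iy:0\le y\le K\}$, and the right side is at most $1$ there. The same argument applies in the lower half-plane. Thus $v(a+iy)\le1$ for $|y|\le K$, which is the first bound in \eqref{vertical}.

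\emph{Step 4: local averages of $m_0\phi_s$ are small.} Put $d_0=c^2\ell^2/(s^2\tau^2)$. Choose $\kappa\in(0,1/2]$ and $h\in(0,1/4]$, and then $K$, so that
\[
d_0h^2<1,\qquad\frac{\kappa a}{s^2}+\frac{h^2a^2}{2s^4}\le\frac14,\qquad\frac{h^2K^2}{4s^4}\ge C_3+1 .
\]
This fixes $D$ and $A$. Fourier inversion of $\phi_h$ along the line $z=L(a+iy)$ gives
\[
\int_{-L}^\infty m_0(x)\phi_s(x)\phi_h(x-u)\,dx=\frac L{2\pi s^2}\int_\R\Lambda(z)\exp\Big(-\frac{uz}{s^2}+\frac{h^2z^2}{2s^4}\Big)\,dy .
\]
Let $|u|\le\kappa L$. The exponential has modulus at most $\exp\{L^2/4-h^2L^2y^2/(2s^4)\}$. By \eqref{vertical}, the right side is at most $Ce^{-3L^2/4}$ in modulus. For $x<-L$ we have $|x-u|\ge|x|/2$, so $\phi_h(x-u)\le Ce^{-2x^2}$. By \eqref{pbar}, that range contributes at most $Ce^{-L^2}$. Therefore
\begin{equation}\label{local}
\Big|\int_\R m_0(x)\phi_s(x)\phi_h(x-u)\,dx\Big|\le Ce^{-3L^2/4},\qquad|u|\le\kappa L .
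\end{equation}

\emph{Step 5: conclusion.} We have $s^{-2}+d_0=1+(1-c)^2/\tau^2$. So by \eqref{psi}, the ratio $\psi/\phi_s$ is an affine function times $\exp(-d_0x^2/2+d_1x)$, with bounded coefficients. Since $d_0h^2<1$, we can write $\psi/\phi_s=\phi_h*k$. Here $k$ has the same form, with $d_0$ replaced by $d_0'=d_0/(1-d_0h^2)$. Thus
\[
\int m_0\psi=\int k(u)\int m_0(x)\phi_s(x)\phi_h(x-u)\,dx\,du .
\]
By \eqref{local}, the range $|u|\le\kappa L$ contributes at most $Ce^{CL-3L^2/4}\le Ce^{-L^2/2}$.

For the remaining range, consider $|k(u)|\phi_s(x)\phi_h(x-u)/\sqrt{\bar p(0,x)}$. By \eqref{pbar} it is at most
\[
C\exp\Big\{\frac{x^2}4-\frac{x^2}{2s^2}-\frac{(x-u)^2}{2h^2}-\frac{d_0'u^2}2+C|x|+C|u|\Big\}.
\]
The quadratic part is strictly concave in $u$. Its maximum over $u$ is $x^2/4-(s^{-2}+d_0)x^2/2\le-x^2/4$. So it is negative definite, which also justifies the use of Fubini's theorem above. By the Cauchy--Schwarz inequality in $x$, the range $|u|>\kappa L$ contributes at most $Ce^{-\vartheta L^2}$, for some $\vartheta\in(0,1/2]$ that depends only on $(c,\tau)$.
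\end{proof}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Alberti, G. S., D. Poletti, S. Sanna and M. Santacesaria (2026): ``Analytic inverse problems with finitely many random measurements,'' arXiv:2608.14324.
\item Bierens, H. J. (1990): ``A consistent conditional moment test of functional form,'' \emph{Econometrica}, 58, 1443--1458.
\item Blundell, R. W. and J. L. Powell (2004): ``Endogeneity in semiparametric binary response models,'' \emph{Review of Economic Studies}, 71, 655--679.
\item Bonhomme, S. (2012): ``Functional differencing,'' \emph{Econometrica}, 80, 1337--1385.
\item Bonhomme, S., K. Jochmans and M. Weidner (2026): ``A Neyman-orthogonalization approach to the incidental parameter problem in likelihood models,'' arXiv:2412.10304.
\item Buzas, J. S. and L. A. Stefanski (1996): ``Instrumental variable estimation in a probit measurement error model,'' \emph{Journal of Statistical Planning and Inference}, 55, 47--62.
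\item Chernozhukov, V. and H. Hong (2003): ``An MCMC approach to classical estimation,'' \emph{Journal of Econometrics}, 115, 293--346.
\item Chesher, A., A. M. Rosen and K. Smolinski (2013): ``An instrumental variable model of multiple discrete choice,'' \emph{Quantitative Economics}, 4, 157--196.
\item Cook, J. R. and L. A. Stefanski (1994): ``Simulation-extrapolation estimation in parametric measurement error models,'' \emph{Journal of the American Statistical Association}, 89, 1314--1328.
\item Dagenais, M. G. (1999): ``Inconsistency of a proposed nonlinear instrumental variables estimator for probit and logit models with endogenous regressors,'' \emph{Economics Letters}, 63, 19--21.
\item Escanciano, J. C. and T. P\'erez-Izquierdo (2023): ``Automatic locally robust GMM with machine-learning-generated regressors,'' arXiv:2301.10643.
\item Escanciano, J. C. and J. R. Terschuur (2026): ``The statistical cost of second-order orthogonality,'' arXiv:2611.25702.
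\item Grogger, J. (1990): ``A simple test for exogeneity in probit, logit, and Poisson regression models,'' \emph{Economics Letters}, 33, 329--332.
\item Hardy, G. H. (1933): ``A theorem concerning Fourier transforms,'' \emph{Journal of the London Mathematical Society}, 8, 227--231.
\item Iwata, S. (2001): ``Recentered and rescaled instrumental variable estimation of Tobit and probit models with errors in variables,'' \emph{Econometric Reviews}, 20, 319--335.
\item Lewbel, A. (2000): ``Semiparametric qualitative response model estimation with unknown heteroscedasticity or instrumental variables,'' \emph{Journal of Econometrics}, 97, 145--177.
\item Lewbel, A., Y. Dong and T. T. Yang (2012): ``Comparing features of convenient estimators for binary choice models with endogenous regressors,'' \emph{Canadian Journal of Economics}, 45, 809--829.
\item Liu, R. and Z. Yu (2024): ``Quasi-Bayesian estimation and inference with control functions,'' arXiv:2402.17374.
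\item Mackey, L., V. Syrgkanis and I. Zadik (2018): ``Orthogonal machine learning: Power and limitations,'' \emph{Proceedings of the 35th International Conference on Machine Learning}.
\item McFadden, D. (1989): ``A method of simulated moments for estimation of discrete response models without numerical integration,'' \emph{Econometrica}, 57, 995--1026.
\item Petrin, A. and K. Train (2010): ``A control function approach to endogeneity in consumer choice models,'' \emph{Journal of Marketing Research}, 47, 3--13.
\item Polyanskiy, Y. and Y. Wu (2019): ``Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens,'' arXiv:1902.05616.
\item Rivers, D. and Q. H. Vuong (1988): ``Limited information estimators and exogeneity tests for simultaneous probit models,'' \emph{Journal of Econometrics}, 39, 347--366.
\item Robins, J. M. and Y. Ritov (1997): ``Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models,'' \emph{Statistics in Medicine}, 16, 285--319.
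\item Rothe, C. (2009): ``Semiparametric estimation of binary response models with endogenous regressors,'' \emph{Journal of Econometrics}, 153, 51--64.
\item Sontag, E. D. (2002): ``For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification,'' \emph{Journal of Nonlinear Science}, 12, 553--583.
\item Stefanski, L. A. (1989): ``Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models,'' \emph{Communications in Statistics: Theory and Methods}, 18, 4335--4358.
\item Stefanski, L. A. and R. J. Carroll (1987): ``Conditional scores and optimal scores for generalized linear measurement-error models,'' \emph{Biometrika}, 74, 703--716.
\item Stock, J. H. and J. H. Wright (2000): ``GMM with weak identification,'' \emph{Econometrica}, 68, 1055--1096.
\item van der Vaart, A. W. and J. A. Wellner (1996): \emph{Weak Convergence and Empirical Processes}, Springer.
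\item Wieck-Sosa, M. and C. R. Shalizi (2026): ``Dynamic models with $p$ parameters are identified by $2p+1$ random features,'' arXiv:2607.16035.
\item Wilde, J. (2008): ``A note on GMM estimation of probit models with endogenous regressors,'' \emph{Statistical Papers}, 49, 471--484.
\item Yang, T. and R. Kimoto (2026): ``Identification preserving estimation with nonparametric/machine learning generated conditioning variables,'' arXiv:2611.38545.
\end{list}
}

\end{document}
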